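\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nonlocal tug-of-war and the infinity fractional Laplacian]{On convergence of nonlocal tug-of-war games and nonuniqueness of viscosity solutions for the infinity fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic programming equations of nonlocal tug-of-war are studied as the step size tends to zero.
For the Dirichlet problem in a bounded domain, and for the Cauchy problem with data vanishing at infinity, the whole family of solutions is shown to converge uniformly to a viscosity solution of the equation with the infinity fractional Laplacian.
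Viscosity solutions of the Cauchy problem are shown not to be unique, which settles a question left open by del Teso, Endal, Jakobsen, and V\'azquez.
The convergence is derived from a comparison principle between two games with unrelated step sizes.
\end{abstract}

\maketitle

\section{Introduction}
Fix $s\in(1/2,1)$ and $d\ge2$, and write $\Sp$ for the unit sphere of $\R^d$.
The subject of this paper is the approximation by games of the Dirichlet problem
\begin{equation}\label{e:dirichlet}
\Delta_\infty^s u=f\quad\text{in $\Omega$},\qquad u=g\quad\text{in $\R^d\setminus\Omega$},
\end{equation}
where $\Omega$ is bounded and open, and of the Cauchy problem
\begin{equation}\label{e:cauchy}
\partial_tu=\Delta_\infty^s u\quad\text{in $(0,\infty)\times\R^d$},\qquad u(0,\cdot)=u_0.
\end{equation}
Here $\Delta_\infty^s$ is the infinity fractional Laplacian of Bjorland, Caffarelli, and Figalli \cite{BCF1}.
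Up to a positive factor, which we drop, its value at a point where $\nabla\varphi(x)\neq0$ is $I[\varphi](x,\nabla\varphi(x)/|\nabla\varphi(x)|)$, where
$$
I[\varphi](x,e):=\int_0^\infty(\varphi(x+\eta e)+\varphi(x-\eta e)-2\varphi(x))\frac{d\eta}{\eta^{1+2s}}.
$$

The operator comes from the following game.
Let $k_\eps$ be an integrable approximation of $\eta^{-1-2s}$ on $(0,\infty)$, with total mass $m_\eps$.
In each turn both players choose a direction, a fair coin selects one of the two, and a token moves in that direction by a random distance with density $k_\eps/m_\eps$.
Set
\begin{equation}\label{e:L}
\begin{split}
L_\eps u(x):={}&\sup_{e\in\Sp}\int_0^\infty(u(x+\eta e)-u(x))k_\eps(\eta)d\eta\\
&+\inf_{e\in\Sp}\int_0^\infty(u(x+\eta e)-u(x))k_\eps(\eta)d\eta.
\end{split}
\end{equation}
The dynamic programming equation of the game stopped on leaving $\Omega$ is
\begin{equation}\label{e:dpp}
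L_\eps u_\eps=f\quad\text{in $\Omega$},\qquad u_\eps=g\quad\text{in $\R^d\setminus\Omega$}.
\end{equation}
For the game with a prescribed number of turns it is the case $2\tau m_\eps=1$ of the scheme
\begin{equation}\label{e:scheme}
U^{n+1}=U^n+\tau L_\eps U^n,\qquad U^0=u_0,\qquad 0<2\tau m_\eps\le1.
\end{equation}
We work with these equations only, and no game theory is needed below.

For the local tug-of-war game the passage to the limit is well understood.
Infinity harmonic functions are determined by their boundary values (Jensen \cite{Jensen}), and they are the limits of the values of the game (Peres, Schramm, Sheffield, and Wilson \cite{PSSW}; see also \cite{AS}).
More generally, by the theorem of Barles and Souganidis \cite{BS}, a monotone, stable, and consistent scheme converges when the limit equation has a comparison principle.
In the nonlocal case the difficulty lies at critical points: $I[\varphi](x,e)$ depends on $e$ even if $\varphi$ is constant near $x$.

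In \cite{BCF1} the equation is derived from the game heuristically.
At a critical point the operator is given the value
\begin{equation}\label{e:critical}
\sup_{e\in\Sp}\int_0^\infty\frac{\varphi(x+\eta e)-\varphi(x)}{\eta^{1+2s}}d\eta+\inf_{e\in\Sp}\int_0^\infty\frac{\varphi(x+\eta e)-\varphi(x)}{\eta^{1+2s}}d\eta.
\end{equation}
The authors prove a comparison principle for the resulting notion of solution, and they obtain existence in strip-like geometries that force solutions to be monotone.
That notion is not stable under uniform limits.
They also consider a relaxed notion, which is stable, and show by an example that comparison fails for it in the stationary problem.
Related gradient dependent operators are studied in \cite{BCF2}.
Del Teso, Endal, and Lewicka \cite{dTEL} prove asymptotic expansions of $L_\eps\varphi$ for smooth $\varphi$ and truncated kernels.
Lewicka \cite{Lewicka} treats the game with noise, in which rays are replaced with cones, and obtains convergence of the values along subsequences.

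The Cauchy problem is studied by del Teso, Endal, Jakobsen, and V\'azquez \cite{dTEJV}.
They construct viscosity solutions in the relaxed sense as limits of \eqref{e:scheme} along subsequences, and they compare these limits with classical solutions.
This identifies the limit for radially monotone data and for monotone one-dimensional profiles, for which the operator reduces to the fractional Laplacian on the line.
They observe that the reduction fails for general radial functions, and they leave the uniqueness of viscosity solutions open.
As far as we know, it has also remained open whether the solutions of \eqref{e:dpp} or \eqref{e:scheme} converge as $\eps\to0$ for data without special structure.

We answer both questions.
The whole family of solutions of \eqref{e:dpp} converges uniformly to a viscosity solution of \eqref{e:dirichlet} (Theorem \ref{t:dirichlet}).
No monotonicity or symmetry is assumed, and $f$ may change sign.
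The same holds for \eqref{e:scheme} and every continuous $u_0$ vanishing at infinity (Theorem \ref{t:cauchy}).
The limits depend neither on the choice of $k_\eps$ nor on $\tau$.
On the other hand, \eqref{e:cauchy} has more than one viscosity solution for some $u_0\in C_c^\infty(\R^d)$ (Theorem \ref{t:nonunique}).
In our example one solution is smooth, and the game selects a different one.

Since the limit equation has no comparison principle, we compare two games with each other.
The starting point is the comparison argument of Namba \cite[Lemma 3.2 and Theorem 3.4]{Namba} for equations with a Caputo time derivative.
There, after sup- and inf-convolution, a one-sided singular integral is estimated by a test function near the singularity and is evaluated on the solution itself elsewhere, in the spirit of \cite{JK} and \cite{BI}.
At a positive maximum of the difference of two solutions, the part of the integral that reaches the prescribed data has a strict sign, so neither solution has to be perturbed into a strict one.
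Each integral in \eqref{e:L} is a one-sided integral of this kind, with a ray in place of the time axis.
Avoiding perturbations matters here, because $L_\eps$ multiplies gradients by a factor that tends to infinity.

Let us describe what has to be added.
Suppose that $u$ and $v$ are smooth solutions of \eqref{e:dpp} for parameters $\eps$ and $\eps'$, and that $u-v$ has a positive maximum at $x$.
Splitting the integrals at a small radius gives, up to small errors,
$$
G(\lambda\nabla u(x),a)=f(x)=G(\lambda'\nabla v(x),b),
$$
where
\begin{equation}\label{e:G}
G(P,a):=\sup_{e\in\Sp}(P\cdot e+a(e))+\inf_{e\in\Sp}(P\cdot e+a(e)).
\end{equation}
The functions $a$ and $b$ are the far parts of the integrals, and $a<b$ by the strict sign just mentioned.
The numbers $\lambda$ and $\lambda'$ are large and unrelated.
If the common gradient stays away from zero, only its direction matters and we have a contradiction.
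If it is small, then $\lambda\nabla u(x)$ and $\lambda'\nabla v(x)$ may be far apart, and nothing follows.
Lemma \ref{l:key}, the new ingredient of this paper, provides other points at which the two \emph{rescaled} gradients match.
To prove it we compose $u$ with a staircase whose steps have slope $\lambda/\lambda'$.
We also widen the level sets of $u$ by a radius that grows with the level, which keeps the maximum point off the jumps of the staircase.
Relabelling is familiar from the level set method \cite{CGG}, and sup-convolutions with variable radius from Caffarelli's work on free boundaries \cite{Caffarelli}.

The argument gives no rate of convergence, and it does not describe the selected solution by a pointwise equation on the sets where that solution is flat.
It also uses the compactness of a contact set.
For this reason we do not treat \eqref{e:scheme} with general bounded uniformly continuous data, which are allowed in \cite{dTEJV}.

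Section 2 contains the definition of a viscosity solution and the properties of $L_\eps$ that we need.
In Section 3 we prove the comparison principle and the convergence for the Dirichlet problem, taking Lemma \ref{l:key} for granted.
Section 4 supplies its proof.
Section 5 deals with convergence and nonuniqueness for the Cauchy problem.

\section{Viscosity solutions and basic properties of the approximate operators}
We write $B(x,r)$ for open balls, $\|\cdot\|$ for the supremum norm, and $u^*$, $u_*$ for the upper and lower semicontinuous envelopes of $u$.
The spaces $BUC(\R^d)$ and $C_0(\R^d)$ consist of the bounded uniformly continuous functions and of the continuous functions vanishing at infinity.
The following assumption is in force throughout.
\begin{itemize}
\item[(A1)] $k_\eps\in L^1(0,\infty)$, there is $\Lambda$ such that $0\le k_\eps(\eta)\le\Lambda\eta^{-1-2s}$ for all $\eps$ and $\eta$, and $k_\eps(\eta)\to\eta^{-1-2s}$ as $\eps\to0$ for every $\eta>0$.
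\end{itemize}
It holds for the kernel of \cite{dTEL} and \cite{dTEJV}, which equals $\eta^{-1-2s}$ for $\eta>\eps$ and $0$ otherwise.
It also holds for a suitable constant times $\eps^{-1}p_\eps$, where $p_\eps$ is the density at time $\eps$ of the symmetric stable process of index $2s$.
This is the game of \cite{BCF1}.
By Fatou's lemma, both $m_\eps$ and
$$
\lambda_\eps(\rho):=\int_0^\rho\eta\,k_\eps(\eta)d\eta,\qquad\rho>0,
$$
tend to infinity as $\eps\to0$.
By dominated convergence,
\begin{equation}\label{e:kernel}
\lim_{\eps\to0}\int_0^\infty\min\{\eta^2,1\}\,|k_\eps(\eta)-\eta^{-1-2s}|d\eta=0.
\end{equation}

We add to $\R^d$ one point $\infty e$ for each $e\in\Sp$ and call the result $\overline{\R^d}$.
It is given the topology that makes
$$
\pi(P):=\frac{P}{1+|P|},\qquad\pi(\infty e):=e,
$$
a homeomorphism onto the closed unit ball.
For bounded $a:\Sp\to\R$ we extend \eqref{e:G} by $G(\infty e,a):=a(e)+a(-e)$.

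\begin{proposition}\label{p:G}
Let $a,b:\Sp\to\R$ be bounded and $P\in\overline{\R^d}$.
\begin{itemize}
\item[(i)] $G(P,a)-G(P,b)\le2\sup_{\Sp}(a-b)$.
\item[(ii)] $\inf_e(a(e)+a(-e))\le G(P,a)\le\sup_e(a(e)+a(-e))$.
\item[(iii)] If $a$ is continuous, $a_j\to a$ uniformly, and $P_j\in\R^d$ converges to $P$ in $\overline{\R^d}$, then $G(P_j,a_j)\to G(P,a)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is clear.
In (ii) we may take $P\in\R^d$.
Put $c(e)=P\cdot e+a(e)$.
Then
$$
c(e)+\inf c\le c(e)+c(-e)=a(e)+a(-e)\le c(e)+\sup c
$$
for every $e$, and (ii) follows.

In (iii) we may take $a_j=a$ by (i), and only the case $P=\infty e$ needs an argument.
Put $e_j=P_j/|P_j|$ and let $e_j^+$ attain the supremum in $G(P_j,a)$.
Then
$$
|P_j|+a(e_j)\le P_j\cdot e_j^++a(e_j^+)\le|P_j|+a(e_j^+).
$$
The first inequality gives $1-e_j\cdot e_j^+\le2\|a\|/|P_j|$, so $e_j^+\to e$.
Hence the supremum is $|P_j|+a(e)+o(1)$.
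In the same way the infimum is $-|P_j|+a(-e)+o(1)$.
\end{proof}

The operator $L_\eps$ acts on bounded Borel functions.
It commutes with translations, is unchanged by adding a constant, and satisfies $L_\eps(cu)=cL_\eps u$ for $c\in\R$.
Parts (i) and (ii) with $P=0$ give
\begin{equation}\label{e:monotone}
L_\eps u(x)-L_\eps v(x)\le2\sup_{e\in\Sp}\int_0^\infty((u-v)(x+\eta e)-(u-v)(x))k_\eps(\eta)d\eta
\end{equation}
and, for $\varphi$ of class $C^2$,
\begin{equation}\label{e:bound}
\|L_\eps\varphi\|\le\Lambda\int_0^\infty\min\{\eta^2\|\nabla^2\varphi\|,4\|\varphi\|\}\frac{d\eta}{\eta^{1+2s}}.
\end{equation}
One step of \eqref{e:scheme} is the map
\begin{equation}\label{e:step}
\begin{split}
\mathcal{M}u(x)=(1-2\tau m_\eps)u(x)&+\tau\sup_{e\in\Sp}\int_0^\infty u(x+\eta e)k_\eps(\eta)d\eta\\
&+\tau\inf_{e\in\Sp}\int_0^\infty u(x+\eta e)k_\eps(\eta)d\eta.
\end{split}
\end{equation}
It preserves order and commutes with translations and with the addition of constants.
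Therefore it is nonexpansive for $\|\cdot\|$ and preserves moduli of continuity.
For bounded continuous $\phi$ and constants $c,c'$, the preservation of order gives
\begin{equation}\label{e:touch}
U^{n-1}\le\phi+c'\ \text{ in $\R^d$},\quad U^n(x)=\phi(x)+c\quad\Longrightarrow\quad L_\eps\phi(x)\ge\frac{c-c'}{\tau},
\end{equation}
and the same with both inequalities reversed.
We denote by $u_{\eps,\tau}(t,x)$ the function that equals $U^n(x)$ at $t=n\tau$ and is affine in $t$ between these times.

\begin{proposition}\label{p:envelope}
Let $O$ be open, $f\in C(O)$, and $u$ be bounded and Borel.
If $L_\eps u\ge f$ in $O$, then $L_\eps u^*\ge f$ in $O$.
If $L_\eps u\le f$ in $O$, then $L_\eps u_*\le f$ in $O$.
\end{proposition}

\begin{proof}
Take $x_l\to x\in O$ with $u(x_l)\to u^*(x)$.
Whenever $e_l\to e$, Fatou's lemma gives
$$
\limsup_{l\to\infty}\int_0^\infty(u(x_l+\eta e_l)-u(x_l))k_\eps d\eta\le\int_0^\infty(u^*(x+\eta e)-u^*(x))k_\eps d\eta.
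$$
Apply this to almost maximizing directions for the supremum in \eqref{e:L}, and to constant sequences for the infimum.
The second assertion is symmetric.
\end{proof}

For a bounded continuous function $u$ and $\rho>0$ we set
$$
K_\rho[u](x,e):=\int_\rho^\infty(u(x+\eta e)-u(x))\frac{d\eta}{\eta^{1+2s}},
$$
which is continuous in $(x,e)$.

\begin{proposition}\label{p:split}
Let $\rho>0$, $\eps_j\to0$, and $x_j\to x$.
Let $u_j$ be uniformly bounded Borel functions converging locally uniformly to a continuous function $u$.
Assume that
$$
u_j(x_j+h)\le u_j(x_j)+p_j\cdot h+C|h|^2\quad\text{for $|h|\le\rho$}
$$
with a constant $C\ge0$, and that $\lambda_{\eps_j}(\rho)p_j\to P$ in $\overline{\R^d}$.
Then
$$
\limsup_{j\to\infty}L_{\eps_j}u_j(x_j)\le G(P,K_\rho[u](x,\cdot))+\frac{C\Lambda}{1-s}\rho^{2-2s}.
$$
The symmetric statement holds for functions bounded from below by paraboloids.
\end{proposition}

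\begin{proof}
Put $a_j(e)=\int_\rho^\infty(u_j(x_j+\eta e)-u_j(x_j))k_{\eps_j}d\eta$.
By \eqref{e:kernel} and the assumptions on $u_j$, we have $a_j\to K_\rho[u](x,\cdot)$ uniformly on $\Sp$.
The integral over $(0,\rho)$ is at most $\lambda_{\eps_j}(\rho)p_j\cdot e+C\Lambda\rho^{2-2s}/(2-2s)$.
Hence
$$
L_{\eps_j}u_j(x_j)\le G(\lambda_{\eps_j}(\rho)p_j,a_j)+\frac{C\Lambda}{1-s}\rho^{2-2s},
$$
and Proposition \ref{p:G} (iii) applies.
\end{proof}

We use the relaxed notion of solution, as in \cite{dTEJV}.
A \emph{test function} at a point is a bounded continuous function that is $C^2$ near that point.
Put $\Delta_\infty^{s,\pm}\varphi(x):=\Delta_\infty^s\varphi(x)$ if $\nabla\varphi(x)\ne0$, and otherwise
$$
\Delta_\infty^{s,+}\varphi(x):=\max_{e\in\Sp}I[\varphi](x,e),\qquad\Delta_\infty^{s,-}\varphi(x):=\min_{e\in\Sp}I[\varphi](x,e).
$$

\begin{definition}[Viscosity solution]\label{d:solution}
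(i) A function $u\in BUC(\R^d)$ with $u=g$ in $\R^d\setminus\Omega$ is a viscosity solution of \eqref{e:dirichlet} if, for every $x\in\Omega$ and every test function $\varphi$ at $x$,
$$
\Delta_\infty^{s,+}\varphi(x)\ge f(x)\qquad(\text{resp. }\Delta_\infty^{s,-}\varphi(x)\le f(x))
$$
whenever $u-\varphi$ has a global maximum (resp. minimum) at $x$.

(ii) A bounded continuous function $u$ on $[0,\infty)\times\R^d$ with $u(0,\cdot)=u_0$ is a viscosity solution of \eqref{e:cauchy} if, for every $(t,x)$ with $t>0$ and every test function $\varphi$ at $(t,x)$,
$$
\partial_t\varphi(t,x)\le\Delta_\infty^{s,+}\varphi(t,x)\qquad(\text{resp. }\partial_t\varphi(t,x)\ge\Delta_\infty^{s,-}\varphi(t,x))
$$
whenever $u-\varphi$ has a global maximum (resp. minimum) at $(t,x)$.
\end{definition}

The next proposition is the usual consistency argument of \cite{BS}.
Part (ii) is in \cite{dTEJV} for truncated kernels.

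\begin{proposition}[Stability]\label{p:stability}
Let $\eps_j\to0$.

(i) Let $f\in C(\Omega)$.
If bounded Borel solutions $u_{\eps_j}$ of \eqref{e:dpp} converge uniformly to $u\in BUC(\R^d)$, then $u$ is a viscosity solution of \eqref{e:dirichlet}.

(ii) Let $u_0\in BUC(\R^d)$.
If $u_{\eps_j,\tau_j}\to u$ uniformly on $[0,T]\times\R^d$ for every $T>0$, then $u$ is a viscosity solution of \eqref{e:cauchy}.
\end{proposition}

\begin{proof}
Let $x_j\to x$, and let $\varphi_j$ be uniformly bounded continuous functions converging to $\varphi$ locally uniformly, and in $C^2$ near $x$.
We claim that
\begin{equation}\label{e:consistency}
\limsup_{j\to\infty}L_{\eps_j}\varphi_j(x_j)\le\Delta_\infty^{s,+}\varphi(x).
\end{equation}
Fix a small $\rho$.
We may pass to a subsequence that realizes the upper limit and along which $\lambda_{\eps_j}(\rho)\nabla\varphi_j(x_j)$ converges to some $P\in\overline{\R^d}$.
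If $\nabla\varphi(x)\ne0$, then $P=\infty e$ with $e=\nabla\varphi(x)/|\nabla\varphi(x)|$.
Moreover,
$$
K_\rho[\varphi](x,e)+K_\rho[\varphi](x,-e)=I[\varphi](x,e)+O(\rho^{2-2s})
$$
uniformly in $e\in\Sp$.
So Propositions \ref{p:split} and \ref{p:G} (ii) give \eqref{e:consistency} with an error $O(\rho^{2-2s})$, and we let $\rho\to0$.

Let $u-\varphi$ have a global maximum at the point under consideration.
Add to $\varphi$ the function $\delta\min\{r^2,1\}$, where $r$ is the distance to that point.
This keeps the first derivatives there and changes $\Delta_\infty^{s,+}\varphi$ by $O(\delta)$, so it is enough to treat the modified $\varphi$.

In case (i), $u_{\eps_j}^*-\varphi$ has a global maximum at points $x_j\to x$.
Proposition \ref{p:envelope} and \eqref{e:monotone} give $f(x_j)\le L_{\eps_j}\varphi(x_j)$.

In case (ii), the maximum of $u_{\eps_j,\tau_j}-\varphi$ over $(\{0,\tau_j,2\tau_j,\dots\}\cap[0,t+1])\times\R^d$ is attained at points $(t_j,x_j)\to(t,x)$.
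By \eqref{e:touch},
$$
\frac{\varphi(t_j,x_j)-\varphi(t_j-\tau_j,x_j)}{\tau_j}\le L_{\eps_j}[\varphi(t_j-\tau_j,\cdot)](x_j).
$$
In both cases \eqref{e:consistency} yields the required inequality.
Minima are treated symmetrically.
\end{proof}

\section{Convergence for the Dirichlet problem}
Besides (A1), the convergence theorem of this section uses the following assumptions.
\begin{itemize}
\item[(A2)] $\Omega$ is bounded and open, and every point of $\partial\Omega$ is a limit of points of $\R^d\setminus\overline\Omega$.
\item[(A3)] $f\in C(\overline\Omega)$ and $g\in BUC(\R^d)$.
\end{itemize}

\subsection{Comparison principle}
Let $D^+u(x)$ (resp. $D^-u(x)$) be the set of gradients $\nabla\phi(x)$ of $C^1$ functions $\phi$ such that $u-\phi$ has a local maximum (resp. minimum) at $x$.
The following lemma involves no equation.
It is proved in Section 4.

\begin{lemma}\label{l:key}
Let $u_j,v_j\in C(\R^d)$ converge uniformly to $u,v\in BUC(\R^d)$, and assume that
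$$
\theta:=\sup_{\R^d}(u-v)>\limsup_{|x|\to\infty}(u-v)(x).
$$
Let $\lambda_j$ and $\lambda_j'$ be any two sequences of positive numbers tending to infinity.
Then, along a subsequence, there are $x_j,y_j\in\R^d$, $p_j\in D^+u_j(x_j)$, and $q_j\in D^-v_j(y_j)$ such that
\begin{itemize}
\item[(i)] $x_j$ and $y_j$ converge to the same point $z$, and $(u-v)(z)=\theta$,
\item[(ii)] $\lambda_jp_j$ and $\lambda_j'q_j$ converge to the same point of $\overline{\R^d}$.
\end{itemize}
\end{lemma}

\begin{theorem}[Comparison principle]\label{t:comparison}
Let $L_\eps$ and $L_\eps'$ be the operators associated with two families of kernels satisfying (A1), and let $\eps_j,\eps_j'\to0$.
Let $u_j,v_j$ be bounded Borel functions converging uniformly to $u,v\in BUC(\R^d)$.
Put $\theta=\sup(u-v)$, and assume that $u-v\le\theta_0$ outside $B(0,R)$ for some $\theta_0<\theta$ and $R>0$.
Let $O$ be an open set containing $Z:=\{u-v=\theta\}$, and let $f_1,f_2\in C(O)$ satisfy
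$$
L_{\eps_j}u_j\ge f_1\quad\text{and}\quad L'_{\eps_j'}v_j\le f_2\quad\text{in $O$ for all $j$}.
$$
Then
$$
\min_Z(f_1-f_2)\le-\frac{\theta-\theta_0}{s(2R)^{2s}}.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{p:envelope} we may assume that $u_j$ is upper and $v_j$ is lower semicontinuous, since taking envelopes does not affect the uniform convergence.
We may also assume that all the functions are bounded by a constant $M$, and that both families satisfy (A1) with the same $\Lambda$.

For $\sigma>0$ and bounded $w$ put
$$
w^\sigma(x)=\sup_{x'\in\R^d}\Big\{w(x')-\frac{|x-x'|^2}{\sigma}\Big\},\qquad w_\sigma=-(-w)^\sigma.
$$
These functions are bounded and Lipschitz continuous.
For fixed $\sigma$ we have $u_j^\sigma\to u^\sigma$ and $(v_j)_\sigma\to v_\sigma$ uniformly.
Moreover,
$$
u-v\le u^\sigma-v_\sigma\le u-v+\kappa_\sigma,\qquad\text{where $\kappa_\sigma\to0$ as $\sigma\to0$}.
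$$
Hence, for small $\sigma$, the function $u^\sigma-v_\sigma$ attains its maximum $\theta_\sigma\ge\theta$ on a nonempty compact set
$$
Z_\sigma\subset\{u-v\ge\theta-\kappa_\sigma\}\subset B(0,R).
$$
The distance from the points of $Z_\sigma$ to $Z$ tends to zero uniformly as $\sigma\to0$.
Fix $\sigma$ so small that $\kappa_\sigma<\theta-\theta_0$, that the closed $2(2M\sigma)^{1/2}$-neighborhood of $Z_\sigma$ lies in $O$, and that $\rho:=\sigma^{1/(1-s)}\le2R$.

Apply Lemma \ref{l:key} to $u_j^\sigma$ and $(v_j)_\sigma$, with $\lambda_j=\lambda_{\eps_j}(\rho)$ and with the corresponding numbers $\lambda_j'$ for the second family.
We obtain $x_j,y_j\to z\in Z_\sigma$, vectors $p_j\in D^+u_j^\sigma(x_j)$ and $q_j\in D^-(v_j)_\sigma(y_j)$, and a common limit $P$ of $\lambda_jp_j$ and $\lambda_j'q_j$.

Let $x_j'$ attain the supremum that defines $u_j^\sigma(x_j)$.
Then $|x_j'-x_j|\le(2M\sigma)^{1/2}$.
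The paraboloid $u_j(x_j')-|\cdot-x_j'|^2/\sigma$ touches $u_j^\sigma$ from below at $x_j$, so $p_j=2(x_j'-x_j)/\sigma$.
The optimality of $x_j'$ therefore reads
$$
u_j(x_j'+h)\le u_j(x_j')+p_j\cdot h+\frac{|h|^2}{\sigma}\quad\text{for all $h\in\R^d$}.
$$
Likewise, if $y_j'$ attains the infimum that defines $(v_j)_\sigma(y_j)$, then
$$
v_j(y_j'+h)\ge v_j(y_j')+q_j\cdot h-\frac{|h|^2}{\sigma}\quad\text{for all $h\in\R^d$}.
$$
Along a subsequence, $x_j'\to x'$ and $y_j'\to y'$, and all these points lie in $O$.
Since $\rho^{2-2s}=\sigma^2$, Proposition \ref{p:split} gives
\begin{equation}\label{e:two}
\begin{split}
f_1(x')&\le G(P,K_\rho[u](x',\cdot))+\frac{\Lambda\sigma}{1-s},\\
f_2(y')&\ge G(P,K_\rho[v](y',\cdot))-\frac{\Lambda\sigma}{1-s}.
\end{split}
\end{equation}

It remains to compare the far parts.
By uniform convergence, $x'$ and $y'$ are optimal for $u^\sigma(z)$ and $v_\sigma(z)$.
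Hence
\begin{align*}
u(x'+h)-u(x')&\le u^\sigma(z+h)-u^\sigma(z),\\
v(y'+h)-v(y')&\ge v_\sigma(z+h)-v_\sigma(z)
\end{align*}
for all $h$.
The difference of the right-hand sides is $(u^\sigma-v_\sigma)(z+h)-\theta_\sigma$.
It is nonpositive for all $h$, and it is at most $\theta_0+\kappa_\sigma-\theta$ for $|h|\ge2R$.
Consequently,
$$
K_\rho[u](x',e)-K_\rho[v](y',e)\le-\frac{\theta-\theta_0-\kappa_\sigma}{2s(2R)^{2s}}\quad\text{for all $e\in\Sp$}.
$$
The same $P$ appears in both lines of \eqref{e:two}, so Proposition \ref{p:G} (i) yields
$$
f_1(x')-f_2(y')\le-\frac{\theta-\theta_0-\kappa_\sigma}{s(2R)^{2s}}+\frac{2\Lambda\sigma}{1-s}.
$$
Along a sequence $\sigma\to0$ the points $x'$ and $y'$ converge to one point of $Z$, and the theorem follows.
\end{proof}

\subsection{Convergence of the values}
Put $D=\diam\Omega+2$.
From now on $\eps$ is so small that $\int_D^\infty k_\eps d\eta\ge(4sD^{2s})^{-1}$.

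\begin{proposition}\label{p:dpp}
(i) For every $E\subset\Omega$ and all bounded Borel functions $u,v$,
$$
\sup_{\R^d}(u-v)\le\sup_{\R^d\setminus E}(u-v)+2sD^{2s}\sup_E(L_\eps v-L_\eps u)^+.
$$
In particular, \eqref{e:dpp} has at most one bounded Borel solution.

(ii) Assume (A3), and assume that every line through a point of $\Omega$ meets $\partial\Omega$ in a set of zero length, as is the case for convex $\Omega$.
Then \eqref{e:dpp} has a bounded solution that is continuous in $\Omega$.
\end{proposition}

\begin{proof}
(i) Let $\theta$ and $\theta_0$ be the suprema of $u-v$ over $\R^d$ and $\R^d\setminus E$, and suppose that $\theta>\theta_0$.
If $x\in E$ and $\eta\ge D$, then $x+\eta e\notin E$.
So \eqref{e:monotone} gives
$$
L_\eps u(x)-L_\eps v(x)\le2m_\eps(\theta-(u-v)(x))-2(\theta-\theta_0)\int_D^\infty k_\eps d\eta.
$$
Now let $(u-v)(x)\to\theta$.

(ii) Consider the complete metric space of bounded functions that are continuous in $\Omega$ and equal to $g$ elsewhere.
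For such $u$, the integrals in \eqref{e:L} are continuous in $(x,e)\in\Omega\times\Sp$ by dominated convergence.
Thus replacing $u$ in $\Omega$ with $u+(L_\eps u-f)/(2m_\eps)$ maps the space into itself.
By \eqref{e:step} this map is a contraction with constant $1-m_\eps^{-1}\int_D^\infty k_\eps d\eta$.
\end{proof}

\begin{theorem}[Convergence]\label{t:dirichlet}
Assume (A1), (A2), and (A3).
For all small $\eps$ let $u_\eps$ be a bounded Borel solution of \eqref{e:dpp}.
Then $u_\eps$ converges uniformly in $\R^d$ as $\eps\to0$ to a viscosity solution of \eqref{e:dirichlet}.
The limit is the same for all families of kernels satisfying (A1).
\end{theorem}

The compactness needed for the proof is provided by the next lemma.
The barrier is a truncated power, as in \cite{BCF1}.

\begin{lemma}\label{l:compact}
Under the assumptions of Theorem \ref{t:dirichlet}, every sequence $\eps_j\to0$ has a subsequence along which $u_{\eps_j}$ converges uniformly to a function in $BUC(\R^d)$.
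\end{lemma}

\begin{proof}
The functions $u_\eps$ are uniformly bounded by Proposition \ref{p:dpp} (i).
Fix $\gamma\in(0,2s-1)$.
Write the integral below as a principal value in $y=1\pm\eta$, and substitute $1/y$ for $y$ on $\{|y|>1\}$.
This gives
\begin{equation}\label{e:power}
\int_0^\infty\frac{(1+\eta)^\gamma+|1-\eta|^\gamma-2}{\eta^{1+2s}}d\eta=-\int_{-1}^1\frac{(1-|y|^\gamma)(1-|y|^{2s-1-\gamma})}{|1-y|^{1+2s}}dy=:-c_\gamma<0.
\end{equation}
Put $\phi(r)=\min\{r,D\}^\gamma$.
For $z\notin\overline\Omega$ with $\dist(z,\Omega)<1$ put $\phi_z(x)=\phi(|x-z|)$.
Since $\phi$ is nondecreasing, the supremum and the infimum in $L_\eps\phi_z(x)$ are attained in the directions away from $z$ and toward $z$.
So, for $x\in\Omega$ and $r=|x-z|$,
$$
L_\eps\phi_z(x)=\int_0^\infty(\phi(r+\eta)+\phi(|r-\eta|)-2\phi(r))k_\eps(\eta)d\eta.
$$
Here $r$ ranges over a compact subset of $(0,D)$.
By \eqref{e:kernel} and \eqref{e:power}, the right-hand side converges uniformly in $x\in\Omega$ to a function not exceeding $-c_\gamma r^{\gamma-2s}$.
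Hence $L_\eps\phi_z\le-c$ in $\Omega$ for small $\eps$, where $c:=c_\gamma D^{\gamma-2s}/2$ and the smallness depends on $z$.

Given $\delta>0$, choose $C\ge\|f\|/c$ such that $|g(x)-g(z)|\le\delta+C\phi(|x-z|)$ for all $x,z$.
Comparing $u_\eps$ with $g(z)\pm(\delta+C\phi_z)$ by Proposition \ref{p:dpp} (i), we get
$$
|u_\eps-g(z)|\le\delta+C\phi_z\quad\text{in $\R^d$}
$$
for small $\eps$.
Choose $r_0\in(0,1)$ with $C(2r_0)^\gamma\le\delta$.
By (A2), finitely many balls $B(z,r_0)$ with centers $z$ as above cover $\partial\Omega$.
It follows that, for small $\eps$,
$$
|u_\eps(x)-g(x)|\le4\delta\quad\text{whenever $\dist(x,\R^d\setminus\Omega)\le r_0$}.
$$

Let $|h|\le r\le r_0$, and apply Proposition \ref{p:dpp} (i) to $u_\eps(\cdot+h)$ and $u_\eps$, in both orders, with $E=\Omega\cap(\Omega-h)$.
If $\omega_f$ and $\omega_g$ are moduli of continuity of $f$ and $g$, we obtain
$$
\|u_\eps(\cdot+h)-u_\eps\|\le8\delta+\omega_g(r)+2sD^{2s}\omega_f(r).
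$$
Thus
$$
\lim_{r\to0}\limsup_{\eps\to0}\sup_{|h|\le r}\|u_\eps(\cdot+h)-u_\eps\|=0.
$$
Since $u_\eps=g$ outside a bounded set, the diagonal argument of the Arzel\`a--Ascoli theorem completes the proof (cf. \cite{MPR}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dirichlet}]
Let $u$ and $v$ be two limits given by Lemma \ref{l:compact}, possibly for different families of kernels.
Both equal $g$ outside $\Omega$.
Suppose that $\theta=\sup(u-v)>0$.
Then $Z\subset\Omega$, and Theorem \ref{t:comparison} applies with $\theta_0=0$, $O=\Omega$, and $f_1=f_2=f$.
It gives $0<0$.
Hence $u\le v$, and by symmetry $u=v$.
So the whole family converges, and the limit is a viscosity solution by Proposition \ref{p:stability}.
\end{proof}

\begin{remark}
The condition on lines in Proposition \ref{p:dpp} (ii) serves only to keep the solution measurable.
For an arbitrary $\Omega$ one may read the integrals in \eqref{e:L} as upper integrals.
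The same contraction then gives a unique bounded solution of \eqref{e:dpp}.
Proposition \ref{p:dpp} (i) and Lemma \ref{l:compact} use only the monotonicity of the integral, and the rest of the proof is applied to $u_\eps^*$ and $(u_\eps)_*$.
So Theorem \ref{t:dirichlet} holds for this solution as well.
\end{remark}

\begin{remark}
The limit need not satisfy the equation with the value \eqref{e:critical} at critical points.
Take $\Omega=B(0,1)$, $f=0$, and a nonzero $g\ge0$ supported in $\{x_2\ge2\}$.
With $\gamma$ as in \eqref{e:power} and $\delta>0$, the function
$$
\varphi(x)=\delta\min\{|x_1+2|,4\}^\gamma+\|g\|\min\{(x_2-1)^+,1\}
$$
satisfies $\varphi\ge g$ in $\R^d$, and $\nabla\varphi\ne0$ and $\Delta_\infty^s\varphi<0$ in $\Omega$.
By Definition \ref{d:solution}, every viscosity solution obeys $|u|\le\varphi$.
Letting $\delta\to0$ shows that $u=0$ in $\Omega$.
For this $u$ the quantity \eqref{e:critical} is positive throughout $\Omega$.
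\end{remark}

\begin{remark}
In the game with noise of \cite{Lewicka}, each integral in \eqref{e:L} is averaged over the directions in a spherical cap centered at $e$.
The mean of these directions is a fixed positive multiple of $e$, so the averaging only multiplies $\lambda_\eps(\rho)$ by a constant.
The proofs of Propositions \ref{p:envelope} and \ref{p:split} and of Theorem \ref{t:comparison} are otherwise unchanged.
Hence any two uniformly continuous uniform limits of the values of that game, with the same exterior data, coincide.
\end{remark}

\section{Proof of Lemma \ref{l:key}}
We first show that, apart from countably many levels, one can climb a definite height above a level within a short distance.

\begin{proposition}\label{p:climb}
Let $u_j\in C(\R^d)$ converge uniformly to $u$, and let $\mathcal{C}$ be the set of values that $u$ takes at its local maximum points, strict or not.
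\begin{itemize}
\item[(i)] $\mathcal{C}$ is at most countable.
\item[(ii)] Let $c\notin\mathcal{C}$, $r>0$, and $N\subset\R^d$ be compact. There is $\gamma>0$ such that, for all large $j$ and every $x\in N$ with $u_j(x)=c$, some $x'$ satisfies $|x'-x|\le r$ and $u_j(x')\ge c+\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Every element of $\mathcal{C}$ is the supremum of $u$ over a ball with rational center and radius, which proves (i).
If (ii) fails, there are $j_l\to\infty$ and $x_l\in N$ such that $u_{j_l}(x_l)=c$ and $u_{j_l}<c+1/l$ in $B(x_l,r)$.
A limit point $x$ of $x_l$ then satisfies $u(x)=c$ and $u\le c$ in $B(x,r)$.
Thus $c\in\mathcal{C}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Replacing $(u_j,v_j,\lambda_j,\lambda_j')$ with $(-v_j,-u_j,\lambda_j',\lambda_j)$ leaves the statement unchanged.
After passing to a subsequence we may therefore assume that
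$$
\beta_j:=\lambda_j/\lambda_j'\le1.
$$
We may also assume that $\|u_j\|,\|v_j\|\le M$ for all $j$.
Let $\omega$ be a nondecreasing modulus of continuity of $v$.
For $\delta\in(0,1)$ put
$$
d_\delta=\delta+((4M+2)\delta)^{1/2},\qquad N_\delta=\{u-v\ge\theta-3\delta-\omega(d_\delta)\}.
$$
For small $\delta$ the set $N_\delta$ is compact, and it shrinks to $\{u-v=\theta\}$ as $\delta\to0$.
We shall prove that, for each small $\delta$ and all sufficiently large $j$, there are $x,y$, $p\in D^+u_j(x)$, and $q\in D^-v_j(y)$ with
\begin{equation}\label{e:goal}
x\in N_\delta,\qquad|x-y|\le d_\delta,\qquad|\pi(\lambda_jp)-\pi(\lambda_j'q)|\le\delta.
\end{equation}
The lemma follows by taking $\delta\to0$ along a sequence and using the compactness of $N_\delta$ and $\overline{\R^d}$.

Fix $\delta$.
By Proposition \ref{p:climb} (i) there are levels $c_0<c_1<\dots<c_m$, none of them in $\mathcal{C}$, such that
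$$
c_0<-M,\qquad c_m>M,\qquad c_{i+1}-c_i\le\delta.
$$
Define the staircase $\Theta_j:[c_0,c_m)\to\R$ by
$$
\Theta_j(t)=c_i+\beta_j(t-c_i)\quad\text{for $t\in[c_i,c_{i+1})$}.
$$
Since $0<\beta_j\le1$, it is strictly increasing and upper semicontinuous, and $t-\delta\le\Theta_j(t)\le t$.

Put $r=\delta/m$.
Let $\gamma>0$ be so small that Proposition \ref{p:climb} (ii) holds with this $r$, with $N=N_\delta$, and with each of $c_1,\dots,c_{m-1}$.
Take a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and set
$$
\psi(t)=r+r\sum_{i=1}^{m-1}\chi\Big(\frac{t-c_i}{\gamma}\Big).
$$
Then $\psi$ is smooth, nondecreasing, and independent of $j$.
It satisfies $r\le\psi\le\delta$ and
\begin{equation}\label{e:ramp}
\psi(c_i+\gamma)\ge\psi(c_i)+r\quad\text{for $1\le i\le m-1$}.
\end{equation}

Consider the upper semicontinuous function
$$
\Phi_j(x,y)=\Theta_j(u_j(x))-v_j(y)-\frac1\delta\Big(\big(|x-y|-\psi(u_j(x))\big)^+\Big)^2
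$$
on $\R^d\times\R^d$.
Let $j$ be so large that $\|u_j-u\|+\|v_j-v\|\le\delta$.
If $(u-v)(z)=\theta$, then $\Phi_j(z,z)\ge\theta-2\delta$.
On the other hand, if $\Phi_j(x,y)\ge\theta-2\delta$, then the penalty term is at most $4M+2$, so $|x-y|\le d_\delta$.
In that case also $u(x)-v(y)\ge\theta-3\delta$, whence $x\in N_\delta$.
Therefore $\Phi_j$ attains its maximum at a point $(x,y)$ with the first two properties in \eqref{e:goal}.

We claim that $u_j(x)$ is none of the levels $c_i$ when $j$ is large.
Suppose that $u_j(x)=c_i$.
Then $1\le i\le m-1$, and Proposition \ref{p:climb} (ii) gives $x'$ with $|x'-x|\le r$ and $u_j(x')\ge c_i+\gamma$.
By \eqref{e:ramp},
$$
|x'-y|-\psi(u_j(x'))\le|x-y|+r-\psi(c_i)-r=|x-y|-\psi(u_j(x)).
$$
Since $\Theta_j(u_j(x'))>\Theta_j(u_j(x))$, it follows that $\Phi_j(x',y)>\Phi_j(x,y)$.
This contradicts the maximality and proves the claim.

We now compute the gradients.
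Put
$$
q=\frac2\delta\big(|x-y|-\psi(u_j(x))\big)^+\frac{x-y}{|x-y|},
$$
with $q=0$ if $x=y$.
The penalty term is a $C^1$ function of $y$, because $\psi>0$, and its gradient at the maximum point is $-q$.
Hence $q\in D^-v_j(y)$.

By the claim, $\Theta_j$ is affine with slope $\beta_j$ near $u_j(x)$.
Since $u_j$ is continuous, $\xi\mapsto W(u_j(\xi),\xi)$ has a local maximum at $x$, where
$$
W(t,\xi)=\beta_jt-\frac1\delta\Big(\big(|\xi-y|-\psi(t)\big)^+\Big)^2.
$$
The function $W$ is $C^1$, and at $(u_j(x),x)$ we have
$$
\partial_tW=\beta_j+|q|\psi'(u_j(x))>0,\qquad\nabla_\xi W=-q.
$$
By the implicit function theorem, the level set of $W$ through $(u_j(x),x)$ is locally the graph $t=\phi(\xi)$ of a $C^1$ function.
As $W$ increases with $t$, we have $u_j\le\phi$ near $x$, with equality at $x$.
Thus
$$
p:=\nabla\phi(x)=\frac{q}{\beta_j+|q|\psi'(u_j(x))}\in D^+u_j(x).
$$

Put $Q=\lambda_j'q$ and $\kappa=\psi'(u_j(x))/\lambda_j\ge0$.
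By the definition of $\beta_j$ we have $\lambda_jp=Q/(1+\kappa|Q|)$, and so
$$
|\pi(\lambda_jp)-\pi(Q)|=\frac{|Q|}{1+|Q|}-\frac{|Q|}{1+|Q|+\kappa|Q|}\le\kappa\le\frac{\|\psi'\|}{\lambda_j}.
$$
Since $\psi$ does not depend on $j$ and $\lambda_j\to\infty$, the last property in \eqref{e:goal} holds for large $j$.
\end{proof}

\section{Convergence and nonuniqueness for the Cauchy problem}
In this section $\tau$ is any time step with $0<2\tau m_\eps\le1$.
In particular, $\tau\to0$ as $\eps\to0$.

\subsection{Convergence of the scheme}
We reduce the problem to Theorem \ref{t:comparison} by taking a maximum and a minimum in time.

\begin{theorem}[Convergence]\label{t:cauchy}
Assume (A1), and let $u_0\in C_0(\R^d)$.
As $\eps\to0$, the functions $u_{\eps,\tau}$ converge uniformly on $[0,T]\times\R^d$, for every $T>0$, to a viscosity solution $u(t,\cdot)=:S(t)u_0$ of \eqref{e:cauchy}.
The limit does not depend on the kernels or on the time steps.
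The maps $S(t)$ form a strongly continuous semigroup of order preserving nonexpansive maps on $C_0(\R^d)$.
\end{theorem}

\begin{proof}
Since $\mathcal{M}$ is nonexpansive, it suffices to prove the convergence for $u_0\in C_c^\infty(\R^d)$.
In that case every $U^n$ has Lipschitz constant at most $\|\nabla u_0\|$, and
\begin{equation}\label{e:lipschitz}
\|U^{n+1}-U^n\|\le\tau\|L_\eps u_0\|\le C\tau
\end{equation}
by \eqref{e:bound}, with $C$ independent of $\eps$.

Take $\zeta\in C_c^\infty(B(0,2))$ with $\zeta\ge0$ and $\zeta=1$ on $B(0,1)$, and put $\zeta_R=\|u_0\|\zeta(\cdot/R)$.
For large $R$ we have $|u_0|\le\zeta_R$, and \eqref{e:bound} gives $\|L_\eps\zeta_R\|\le CR^{-2s}$.
Hence
$$
|U^n|\le\mathcal{M}^n\zeta_R\le\zeta_R+Cn\tau R^{-2s}.
$$
So $u_{\eps,\tau}(t,x)\to0$ as $|x|\to\infty$, uniformly in $\eps$, $\tau$, and $t\le T$.
By the Arzel\`a--Ascoli theorem, every sequence with $\eps\to0$ has a subsequence converging uniformly on $[0,T]\times\R^d$.

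Let $u_j=u_{\eps_j,\tau_j}\to u$ and $v_j=u_{\eps_j',\tau_j'}\to v$ be two such subsequences, possibly for different families of kernels.
We have to show that $u\le v$.
Suppose that this is false.
For $\sigma>0$ the function
$$
u(t,x)-v(t',x)-\frac{|t-t'|^2}{\sigma}
$$
attains its maximum $\theta\ge\max(u-v)>0$ over $[0,T]^2\times\R^d$ at a point $(\hat t,\hat t',\hat x)$.
The functions $u$ and $v$ are Lipschitz continuous and agree at time zero, so $\hat t+\hat t'$ is bounded below by a positive constant independent of $\sigma$.
Also $|\hat t-\hat t'|^2\le2\|u_0\|\sigma$.
We can therefore fix $\sigma$ such that $\hat t,\hat t'>0$.

Put $c=2(\hat t-\hat t')/\sigma$, $\theta_1=\theta+|\hat t-\hat t'|^2/\sigma$, and
$$
\varphi_1(t)=c(t-\hat t)+\frac3\sigma(t-\hat t)^2,\qquad\varphi_2(t')=c(t'-\hat t')-\frac3\sigma(t'-\hat t')^2.
$$
Expanding the square gives
\begin{equation}\label{e:square}
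\frac{|t-t'|^2}{\sigma}\le\frac{|\hat t-\hat t'|^2}{\sigma}+\varphi_1(t)-\varphi_2(t')-\frac{|t-\hat t|^2+|t'-\hat t'|^2}{\sigma}.
\end{equation}
Consequently,
\begin{equation}\label{e:separate}
(u(t,x)-\varphi_1(t))-(v(t',x)-\varphi_2(t'))\le\theta_1-\frac{|t-\hat t|^2+|t'-\hat t'|^2}{\sigma},
\end{equation}
with equality at $(\hat t,\hat t',\hat x)$.
Define
$$
\bar u(x)=\max_{t\in[0,T]}(u(t,x)-\varphi_1(t)),\qquad\underline v(x)=\min_{t'\in[0,T]}(v(t',x)-\varphi_2(t')).
$$
Define $\bar u_j$ and $\underline v_j$ in the same way from $u_j$ and $v_j$, with $t$ and $t'$ restricted to the multiples of $\tau_j$ and $\tau_j'$ in $[0,T]$.
Then $\bar u_j\to\bar u$ and $\underline v_j\to\underline v$ uniformly, and the limits belong to $BUC(\R^d)$.
By \eqref{e:separate}, $\max(\bar u-\underline v)=\theta_1$.
Choose $R$ such that $|u|,|v|\le\theta/4$ for $|x|\ge R$.
Since $\varphi_2(t')-\varphi_1(t)\le\theta_1-\theta$ by \eqref{e:square}, we have
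$$
\bar u-\underline v\le\theta_1-\theta/2\quad\text{outside $B(0,R)$}.
$$

Let $Z=\{\bar u-\underline v=\theta_1\}$.
By \eqref{e:separate}, at a point of $Z$ the only optimal times for $\bar u$ and $\underline v$ are $\hat t$ and $\hat t'$.
Let $0<\delta<\min\{\hat t,\hat t'\}$.
By compactness and uniform convergence there is an open set $O\supset Z$ such that, for large $j$ and $x\in O$, the optimal times for $\bar u_j(x)$ and $\underline v_j(x)$ lie within $\delta$ of $\hat t$ and $\hat t'$, respectively.
We may also assume that $\tau_j,\tau_j'\le\delta$.

Let $x\in O$ and let $t$ be optimal for $\bar u_j(x)$.
Then $t$ is a positive multiple of $\tau_j$, and
$$
u_j(t-\tau_j,\cdot)\le\bar u_j+\varphi_1(t-\tau_j),\qquad u_j(t,x)=\bar u_j(x)+\varphi_1(t).
$$
So \eqref{e:touch} gives
$$
L_{\eps_j}\bar u_j(x)\ge\frac{\varphi_1(t)-\varphi_1(t-\tau_j)}{\tau_j}\ge c-\frac{9\delta}{\sigma}.
$$
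In the same way $L'_{\eps_j'}\underline v_j\le c+9\delta/\sigma$ in $O$.
Theorem \ref{t:comparison} now yields
$$
-\frac{18\delta}{\sigma}\le-\frac{\theta}{2s(2R)^{2s}}.
$$
Since $\sigma$, $\theta$, and $R$ do not depend on $\delta$, this is false for small $\delta$.
Thus $u\le v$, and by symmetry $u=v$.
This proves the convergence and the independence of the limit.

The limit is bounded by $\|u_0\|$, and it is a viscosity solution by Proposition \ref{p:stability}.
It belongs to $C([0,\infty);C_0(\R^d))$ as a uniform limit on bounded time intervals.
The maps $S(t)$ inherit order preservation and nonexpansiveness from $\mathcal{M}$.
Finally, if $n\tau\to t$ and $l\tau\to t'$, then
$$
\|\mathcal{M}^{n+l}u_0-\mathcal{M}^nS(t')u_0\|\le\|\mathcal{M}^lu_0-S(t')u_0\|\to0,
$$
which gives $S(t+t')=S(t)S(t')$.
\end{proof}

\subsection{Nonuniqueness of viscosity solutions}
For radial data the fractional heat equation on the line always provides a viscosity solution, and that solution uses only lines through the origin.
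On a sphere of minimum points, however, the maximizing player may aim in any direction.
We place a thin shell inside that sphere, so that a tangent ray gains much more than a radial one.

\begin{theorem}[Nonuniqueness]\label{t:nonunique}
For every $d\ge2$ and $s\in(1/2,1)$ there are a radial function $u_0\in C_c^\infty(\R^d)$ and a bounded smooth viscosity solution $w$ of \eqref{e:cauchy} such that
$$
w(t,x)<(S(t)u_0)(x)\quad\text{for $|x|=3$ and all small $t>0$}.
$$
In particular, \eqref{e:cauchy} has two different bounded uniformly continuous viscosity solutions.
\end{theorem}

\begin{proof}
Take an even $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$.
For $\delta\in(0,1/4)$ put
$$
\phi(r)=\chi\Big(\frac{|r|-1}{\delta}\Big)-\delta\chi(|r|-3)\quad(r\in\R),\qquad u_0(x)=\phi(|x|).
$$
Then $\min u_0=\phi(3)=-\delta$, and $u_0\ge0$ outside the annulus $A=\{2\le|x|\le4\}$.

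Let $W$ be the solution, given by the Fourier transform, of the linear problem
$$
\partial_tW(t,r)=\int_0^\infty\frac{W(t,r+\eta)+W(t,r-\eta)-2W(t,r)}{\eta^{1+2s}}d\eta,\qquad W(0,\cdot)=\phi.
$$
It is even in $r$ and smooth up to $t=0$, with bounded derivatives.
So $w(t,x):=W(t,|x|)$ is smooth.
Let $e=x/|x|$, or any unit vector if $x=0$.
Then $w(t,x+\eta e)=W(t,|x|+\eta)$ for all $\eta\in\R$, whence
$$
\partial_tw(t,x)=I[w(t,\cdot)](x,e).
$$
Moreover, $\nabla w(t,x)$ is a multiple of $e$.
If $w-\varphi$ has a global maximum at $(t,x)$, then the first derivatives of $w$ and $\varphi$ agree there, and
$$
\partial_t\varphi(t,x)=I[w(t,\cdot)](x,e)\le I[\varphi(t,\cdot)](x,e)\le\Delta_\infty^{s,+}\varphi(t,x).
$$
Minima are symmetric, so $w$ is a viscosity solution.

The first term of $\phi$ contributes at most $4\delta$ to $\partial_tW(0,3)$, since it enters the integral only for $\eta$ within $\delta$ of $2$ or $4$.
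The second term contributes $\delta$ times a constant.
Hence there is $C_1$, independent of $\delta$, such that
\begin{equation}\label{e:slow}
w(t,x)\le-\delta+C_1\delta t\quad\text{for $|x|=3$ and small $t>0$}.
\end{equation}

To estimate $S(t)u_0$ we use the truncated kernel with $\eps<1$, as Theorem \ref{t:cauchy} permits.
By \eqref{e:lipschitz} there is $t_0>0$, independent of $\eps$, such that $\|U^n-u_0\|\le\delta/3$ for $n\tau\le t_0$.
For such $n$ the number $\mu_n:=\inf U^n$ is at most $-2\delta/3$, while $U^n\ge-\delta/3$ outside $A$.
So the infimum is attained in $A$.

Let $x\in A$.
Since $d\ge2$, there is $e\in\Sp$ such that the ray $x+\eta e$, $\eta>0$, is tangent to the unit sphere.
Then
$$
|x+\eta e|^2=1+(\eta-\eta_0)^2,\qquad\eta_0=(|x|^2-1)^{1/2}\in[\sqrt3,\sqrt{15}].
$$
For $|\eta-\eta_0|\le\sqrt\delta$ we have $\eta\in[1,5]$ and $|x+\eta e|\in[1,1+\delta/2]$.
Hence $u_0(x+\eta e)=1$ and $U^n(x+\eta e)-\mu_n\ge1$ for these $\eta$.
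Apply \eqref{e:step} to the nonnegative function $U^n-\mu_n$ and keep only the supremum.
This gives
$$
U^{n+1}(x)-\mu_n\ge\tau\int_{\eta_0-\sqrt\delta}^{\eta_0+\sqrt\delta}\frac{d\eta}{\eta^{1+2s}}\ge\frac{2\sqrt\delta}{5^3}\tau\quad\text{for all $x\in A$}.
$$
Therefore $\mu_{n+1}\ge\mu_n+\sqrt\delta\,\tau/100$ as long as $(n+1)\tau\le t_0$.
Letting $\eps\to0$ we obtain
\begin{equation}\label{e:fast}
S(t)u_0\ge-\delta+\frac{\sqrt\delta}{100}t\quad\text{in $\R^d$ for $0\le t\le t_0$}.
\end{equation}
If $\delta$ is so small that $100C_1\sqrt\delta<1$, then \eqref{e:slow} and \eqref{e:fast} give the assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} S. N. Armstrong and C. K. Smart, \emph{A finite difference approach to the infinity Laplace equation and tug-of-war games}, Trans. Amer. Math. Soc. \textbf{364} (2012), 595--636.

\bibitem{BI} G. Barles and C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 567--585.

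\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. \textbf{4} (1991), 271--283.

\bibitem{BCF1} C. Bjorland, L. Caffarelli, and A. Figalli, \emph{Nonlocal tug-of-war and the infinity fractional Laplacian}, Comm. Pure Appl. Math. \textbf{65} (2012), 337--380.

\bibitem{BCF2} C. Bjorland, L. Caffarelli, and A. Figalli, \emph{Non-local gradient dependent operators}, Adv. Math. \textbf{230} (2012), 1859--1894.

\bibitem{Caffarelli} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

\bibitem{CGG} Y.-G. Chen, Y. Giga, and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

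\bibitem{dTEJV} F. del Teso, J. Endal, E. R. Jakobsen, and J. L. V\'azquez, \emph{Evolution driven by the infinity fractional Laplacian}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 136.

\bibitem{dTEL} F. del Teso, J. Endal, and M. Lewicka, \emph{On asymptotic expansions for the fractional infinity Laplacian}, Asymptot. Anal. \textbf{127} (2022), 201--216.

\bibitem{JK} E. R. Jakobsen and K. H. Karlsen, \emph{A ``maximum principle for semicontinuous functions'' applicable to integro-partial differential equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{13} (2006), 137--165.

\bibitem{Jensen} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

\bibitem{Lewicka} M. Lewicka, \emph{Non-local tug-of-war with noise for the geometric fractional $p$-Laplacian}, Adv. Differential Equations \textbf{27} (2022), 31--76.

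\bibitem{MPR} J. J. Manfredi, M. Parviainen, and J. D. Rossi, \emph{On the definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 215--241.

\bibitem{Namba} T. Namba, \emph{On existence and uniqueness of viscosity solutions for second order fully nonlinear PDEs with Caputo time fractional derivatives}, arXiv:1709.02949.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, and D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. \textbf{22} (2009), 167--210.
\end{thebibliography}

\end{document}
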